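# Compressible viscoelastic flow in critical spaces by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan, Xu and Zhu proved that the compressible viscoelastic system has a unique global solution for small data in critical Besov spaces, with no compatibility condition on the density and the deformation tensor. We give a short proof. In Lagrangian coordinates the system is one strongly damped wave equation. An energy identity for a damped oscillator controls its linear part, and Banach's fixed point theorem applies directly on the time interval $[0,\infty)$. The proof also removes the low-frequency loss on the deformation tensor and covers general elastic energies.

## 1. Introduction

On $\mathbb R^n$, $n\ge2$, consider

$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad
(\rho u)_t+\operatorname{div}(\rho u\otimes u)=\operatorname{div}\mathbb T,\qquad
F_t+u\cdot\nabla F=Du\,F, \tag{1}
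$$

with data $(\rho_0,F_0,u_0)$. Here $(Du)_{ij}=\partial_ju_i$, the divergence acts on rows, and

$$
\mathbb T=\mathbb S(\rho,Du)-\Pi(\rho)I+\frac{W'(F)F^T}{\det F},\qquad
\mathbb S(\rho,L)=\mu(\rho)(L+L^T)+\lambda(\rho)(\operatorname{tr}L)I .
$$

The functions $\mu,\lambda,\Pi,W$ are smooth for $\rho>0$ and $\det F>0$. We normalize $\Pi(1)=0$ and assume

$$
\mu(1)>0,\qquad \lambda(1)+2\mu(1)>0,\qquad
W''(I)[a\otimes\omega,a\otimes\omega]+\Pi'(1)(a\cdot\omega)^2>0 \tag{2}
$$

for all nonzero $a,\omega\in\mathbb R^n$. The last condition holds in the Hookean case treated in [PXZ], where $W(F)=\frac\alpha2|F|^2$, $\alpha>0$ and $\Pi'(1)>0$.

Put

$$
A=\dot B^{n/2}_{2,1},\qquad B=\dot B^{n/2-1}_{2,1},\qquad H=A\cap B .
$$

Thus $H$ is the hybrid space $\dot{\mathcal B}^{n/2-1,n/2}$ of [PXZ]. We write $\widetilde C$ for the time-continuous elements of the Chemin–Lerner space $\widetilde L^\infty$; see Section 2.

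A *solution on $[0,T]$*, $T<\infty$, is a distributional solution of (1) with the given data such that $\rho>0$, $\det F>0$ and

$$
\rho-1,\ F-I\in C([0,T];A),\qquad u\in C([0,T];B),\qquad Du\in L^1(0,T;A).
$$

As usual, $u\cdot\nabla F_{ij}$ means $\operatorname{div}(F_{ij}u)-F_{ij}\operatorname{div}u$.

**Theorem.** *Let $n\ge2$ and assume (2). There are $\eta,C_*>0$ such that, if*

$$
\varepsilon:=\|(\rho_0-1,F_0-I)\|_H+\|u_0\|_B\le\eta,
$$

*then (1) has a global solution with*

$$
\|(\rho-1,F-I)\|_{\widetilde C(\mathbb R_+;H)}+\|u\|_{\widetilde C(\mathbb R_+;B)}+\|u\|_{L^1(\mathbb R_+;\dot B^{n/2+1}_{2,1})}\le C_*\varepsilon. \tag{3}
$$

*Every solution on an interval $[0,T]$ with the same data, small or not, coincides with it.*

### Previous results

Danchin [D1] obtained global solutions in critical spaces for the compressible Navier–Stokes equations. Hu and Wang [HW] and Qian and Zhang [QZ] treated (1) under compatibility conditions: $\rho_0\det F_0=1$, $\operatorname{div}(\rho_0F_0^T)=0$, and a curl-type identity for $F_0$. Zhu [Z] removed these conditions in Sobolev spaces on $\mathbb R^3$.

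Pan, Xu and Zhu [PXZ, Theorem 1.1] removed them in critical spaces. Their result is the Hookean case of the Theorem, with $F-I$ controlled only in $\widetilde C(\mathbb R_+;A)$. Zhai and Chen [ZC] proved the analogue for the undamped compressible Oldroyd-B model and noted that their argument applies to (1).

These are the only two proofs at this strength that I know of, and they follow the same Eulerian scheme. They split the velocity and an effective flux into solenoidal and potential parts. They use energy estimates at low frequencies and effective velocities at high frequencies. Further estimates bound the undamped variables, and commutator estimates handle convection. A continuation argument, resting on a separate local theory, concludes.

### What is new

The main contribution is the proof, which has one unknown, one linear estimate and one contraction. It uses no Helmholtz decomposition, effective velocity, commutator estimate, transport estimate or local existence theorem. Beyond elementary Fourier analysis, the only estimate quoted is the textbook product law (5). The change of coordinates is justified in full.

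The key observation is the following. Without compatibility conditions, the nonlinear part of the Lagrangian elastic stress need not decay, so it cannot be treated as a time-integrable force. Its *time derivative*, however, is a small coefficient times the velocity gradient, and is integrable. A force of bounded variation merely moves the rest position of a damped oscillator, so we measure the displacement from that moving position.

Two improvements come at no extra cost. The low-frequency loss on $F$ described in [PXZ, Remark 1.1] does not occur, and $W$ need not be Hookean.

Several ingredients are known. Lagrangian contraction arguments in critical spaces are due to Danchin and Mucha [DM]. They were used for compressible fluids locally in time in [D2], and globally in bounded domains in [DT]. Lemmas 3 and 4 below are variants of tools from those works. For viscoelastic fluids, Lagrangian coordinates appear in [JJ] (Sobolev spaces, compatible data) and [G] (local incompressible theory). The energy with a cross term is classical; compare [D1]. That the total pressure and elastic force is the damped quantity is the insight of [Z, PXZ, ZC].

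## 2. Function spaces

Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous Littlewood–Paley blocks. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2$. Implicit constants depend only on $n$ and the constitutive functions, never on $T$.

The spaces $B$, $A$, $H$ and $A+B$ consist of the distributions $f=\sum_j\Delta_jf$ with finite norm

$$
\sum_j2^{j(n/2-1)}w_j\|\Delta_jf\|,\qquad w_j=1,\quad 2^j,\quad 1+2^j,\quad\min(1,2^j)\ \text{ respectively.}
$$

The corresponding spaces $\widetilde C_T(\cdot)$ are defined by requiring each block to be continuous from $[0,T]$ to $L^2$, and replacing $\|\Delta_jf\|$ by $\sup_t\|\Delta_jf(t)\|$. They embed in $C_T(\cdot)$, the bounded continuous functions. For $T=\infty$, read $[0,T]$ as $[0,\infty)$. Clearly

$$
\Big\|G_0+\int_0^tg\Big\|_{\widetilde C_T(H)}\le\|G_0\|_H+\|g\|_{L^1_T(H)}. \tag{4}
$$

The Bernstein and Cauchy–Schwarz inequalities give

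$$
A\subset C_0(\mathbb R^n),\qquad B\subset L^n,\qquad \|Df\|_B\lesssim\|f\|_A,\qquad \|f\|_A^2\lesssim\|f\|_B\|Df\|_A,
$$

and $\|Df\|_A\approx\|f\|_{\dot B^{n/2+1}_{2,1}}$.

The standard product law [BCD, §2.6] states that

$$
\|af\|_{\mathcal X}\lesssim\|a\|_A\|f\|_{\mathcal X}\qquad\text{for }\mathcal X=A,\ B,\ \text{or }\dot H^\sigma\text{ with }|\sigma|<n/2. \tag{5}
$$

(The case $\mathcal X=B$ uses $n\ge2$.) Consequently

$$
\|af\|_H\lesssim\|a\|_H\|f\|_A,\qquad \|af\|_B\lesssim\|a\|_H\|f\|_{A+B}. \tag{6}
$$

If $\Phi$ is smooth on $\mathbb R^N$ and $\|Z\|_A,\|Z'\|_A\le1$, then, with constants depending on $\Phi$,

$$
\|\Phi(Z)-\Phi(0)\|_A\lesssim\|Z\|_A,\qquad \|\Phi(Z)-\Phi(Z')\|_H\lesssim\|Z-Z'\|_H. \tag{7}
$$

We recall Meyer's proof of the first bound. By telescoping,

$$
\Phi(Z)-\Phi(0)=\sum_km_k\Delta_kZ,\qquad m_k=\int_0^1\Phi'\Big(\sum_{l<k}\Delta_lZ+\tau\Delta_kZ\Big)d\tau .
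$$

Since $\|D^im_k\|_{L^\infty}\lesssim2^{ki}$, we have $\|\Delta_j(m_k\Delta_kZ)\|\lesssim\min(1,2^{(k-j)n})\|\Delta_kZ\|$. Multiply by $2^{jn/2}$ and sum. The second bound follows from the first, from (6), and from

$$
\Phi(Z)-\Phi(Z')=\int_0^1\Phi'\big(Z'+\tau(Z-Z')\big)\,d\tau\,(Z-Z').
$$

## 3. The linear estimate

Define the operators

$$
Pv=-\operatorname{div}\mathbb S(1,Dv),\qquad Qv=-\operatorname{div}\big(W''(I)Dv+\Pi'(1)(\operatorname{div}v)I\big).
$$

By (2), their symbols are symmetric, positive definite and homogeneous of degree two.

For a vector field $v$, put $E_v(t)=\int_0^tDv$. For $0<T\le\infty$, let $\mathcal E_T$ be the Banach space of fields $v=v(0)+\int_0^tv_t$ such that $E_v\in C_T(H)$ and

$$
\|v\|_T:=\|v(0)\|_B+\|v_t\|_{L^1_T(A+B)}+\|Dv\|_{L^1_T(A)}+\|E_v\|_{C_T(H)}<\infty .
$$

**Lemma 1.** *Let $u_0\in B$, $f\in L^1_T(B)$, and $G=G_0+\int_0^tg$ with $G_0\in H$ and $g\in L^1_T(H)$. The problem*

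$$
v_t+Pv+Q\int_0^tv=f+\operatorname{div}G,\qquad v(0)=u_0, \tag{8}
$$

*has a unique solution in $\mathcal E_T$, and*

$$
\|v\|_T+\|v\|_{\widetilde C_T(B)}+\|E_v\|_{\widetilde C_T(H)}\lesssim\|u_0\|_B+\|G_0\|_H+\|f\|_{L^1_T(B)}+\|g\|_{L^1_T(H)} .
$$

*Proof.* First replace the data by their $j$-th blocks, and put $r=2^j$, $m=\min(1,r)$. On $L^2$ fields with spectrum in the $j$-th annulus, $P$ and $Q$ are self-adjoint and satisfy $2\kappa r^2\le P,Q\le Cr^2$, with $\kappa>0$ independent of $j$. On this space (8) is a linear ODE with bounded coefficients, so it has a unique solution. Set

$$
d=\|u_0\|+(1+r)\|G_0\|+\int_0^T\big(\|f\|+(1+r)\|g\|\big)\,dt .
$$

The displacement from the moving rest position is

$$
\zeta=\int_0^tv-Q^{-1}\operatorname{div}G .
$$

With $h=-Q^{-1}\operatorname{div}g$, it satisfies

$$
v_t+Pv+Q\zeta=f,\qquad \zeta_t=v+h, \tag{9}
$$

and we have $r\|h\|\lesssim\|g\|$ and $r\|\zeta(0)\|\lesssim\|G_0\|$. Define $e\ge0$ by

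$$
e^2=\|v+\kappa r^2\zeta\|^2+\langle Q\zeta,\zeta\rangle+\kappa r^2\langle(P-\kappa r^2)\zeta,\zeta\rangle .
$$

Then $e\approx\|v\|+(r+r^2)\|\zeta\|$, and (9) gives

$$
\tfrac12(e^2)_t+\langle(P-\kappa r^2)v,v\rangle+\kappa r^2\langle Q\zeta,\zeta\rangle
=\langle f,v+\kappa r^2\zeta\rangle+\langle h,Q\zeta+\kappa r^2(v+P\zeta)\rangle .
$$

Since $m(r+r^2)\approx r^2$, the two dissipative terms add up to at least $cm^2e^2$. The right side is at most $Ce\big(\|f\|+(r+r^2)\|h\|\big)$. Dividing by $e$ (regularized where it vanishes) and integrating, we get

$$
\sup_te+m^2\int_0^Te\lesssim d. \tag{10}
$$

In particular $m\int_0^T\|Q\zeta\|\lesssim d$, because $\|Q\zeta\|\lesssim me$.

Next, $r^2\int_0^T\|v\|\lesssim d$. For $r\le1$ this is contained in (10). For $r>1$, integrate the inequality $\frac d{dt}\|v\|+2\kappa r^2\|v\|\le\|f\|+\|Q\zeta\|$, which follows from (9).

Using $v_t=f-Pv-Q\zeta$ and $E_v=D\zeta+DQ^{-1}\operatorname{div}G$, we conclude that

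$$
\sup_t\|v\|+(1+r)\sup_t\|E_v\|+\int_0^T\big(r^2\|v\|+m\|v_t\|\big)\,dt\lesssim d .
$$

Multiply by $2^{j(n/2-1)}$ and sum over $j$. The block solutions form an absolutely convergent series in the stated norms, and their sum solves (8). Uniqueness follows by applying $\Delta_j$ to (8). ∎

## 4. The contraction

Write $z_0=(\rho_0-1,F_0-I)$. For a matrix $E$, put

$$
Z=(z_0,E),\qquad M=I+E,\qquad J=\det M .
$$

Fix $\delta\in(0,\frac12]$ so small that $\|z_0\|_A,\|E\|_A\le\delta$ implies $|\rho_0-1|,|F_0-I|,|E|\le\frac12$ pointwise, in operator norm. Near this compact set of values, the following are smooth functions of $Z$:

$$
\begin{aligned}
\mathcal V(Z)L&=\mathbb S(\rho_0/J,\,LM^{-1})\,JM^{-T},\\
\Sigma(Z)&=\frac{W'(MF_0)F_0^T}{\det F_0}-\Pi(\rho_0/J)\,JM^{-T}.
\end{aligned}
$$

We extend all such functions smoothly outside that set, so that (7) applies to them.

Put $Z_v=(z_0,E_v)$. Lemma 4 will show that, in Lagrangian coordinates, (1) is the single equation

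$$
\rho_0v_t=\operatorname{div}\big(\mathcal V(Z_v)Dv+\Sigma(Z_v)\big),\qquad v(0)=u_0. \tag{11}
$$

For any smooth $\Phi$, let $\Phi_E$ be its derivative in $E$. Since $\partial_tE_v=Dv$, the fundamental theorem of calculus gives

$$
\Phi(Z_v)=\Phi(z_0,0)+\Phi_E(0)E_v+\int_0^t\big(\Phi_E(Z_v)-\Phi_E(0)\big)Dv. \tag{12}
$$

We apply this to $\Sigma$. Note that

$$
\mathcal V(0)L=\mathbb S(1,L),\qquad \Sigma_E(0)E=W''(I)E+\Pi'(1)(\operatorname{tr}E)I .
$$

Hence (11) is exactly (8), with $G_0=\Sigma(z_0,0)-\Sigma(0)$ and

$$
\begin{aligned}
f[v]&=(1-\rho_0)v_t+\operatorname{div}\big((\mathcal V(Z_v)-\mathcal V(0))Dv\big),\\
g[v]&=\big(\Sigma_E(Z_v)-\Sigma_E(0)\big)Dv .
\end{aligned}
$$

**Proposition 2.** *There are $0<\eta\le R\le\delta$ with the following property. If $\varepsilon\le\eta$ and $0<T\le\infty$, then (11) has exactly one solution in the ball $\|v\|_T\le R$. This solution satisfies $\|v\|_T\le R/2$ and, for each fixed smooth $\Phi$,*

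$$
\|v\|_T+\|v\|_{\widetilde C_T(B)}+\|\Phi(Z_v)-\Phi(0)\|_{\widetilde C_T(H)}\le C_\Phi\,\varepsilon. \tag{13}
$$

*Proof.* Let $\varepsilon\le R\le\delta$, and let $v,w$ lie in the ball. If $N$ is smooth and $N(0)=0$, then (6) and (7) give

$$
\begin{aligned}
\|N(Z_v)Dv-N(Z_w)Dw\|_{L^1_T(H)}
&\lesssim\|Z_v\|_{C_T(H)}\|D(v-w)\|_{L^1_T(A)}+\|E_{v-w}\|_{C_T(H)}\|Dw\|_{L^1_T(A)}\\
&\lesssim R\|v-w\|_T .
\end{aligned} \tag{14}
$$

Also, by (6), $\|(1-\rho_0)(v-w)_t\|_{L^1_T(B)}\lesssim\varepsilon\|v-w\|_T$. Since $\operatorname{div}$ maps $H$ to $B$, it follows that

$$
\|f[v]-f[w]\|_{L^1_T(B)}+\|g[v]-g[w]\|_{L^1_T(H)}\lesssim R\|v-w\|_T .
$$

Moreover $f[0]=0$, $g[0]=0$, and $\|G_0\|_H\lesssim\varepsilon$ by (7).

Let $\Gamma v$ be the solution of (8) with data $u_0,G_0,f[v],g[v]$. Lemma 1 provides $C_1\ge1$, independent of $R$ and $T$, such that

$$
\|\Gamma0\|_T\le C_1\varepsilon,\qquad \|\Gamma v-\Gamma w\|_T\le C_1R\|v-w\|_T .
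$$

Take $R=\min(\delta,1/(2C_1))$ and $\eta\le R/(4C_1)$. Then $\Gamma$ is a contraction of the ball into itself, and its fixed point satisfies $\|v\|_T\le2C_1\varepsilon\le R/2$.

Lemma 1 also gives $\|v\|_{\widetilde C_T(B)}+\|E_v\|_{\widetilde C_T(H)}\lesssim\varepsilon$. The bound on $\Phi(Z_v)$ now follows from (12), using (4), (7), and (14) with $w=0$. ∎

## 5. The change of coordinates

**Lemma 3.** *Let $X:[0,T]\times\mathbb R^n\to\mathbb R^n$ be continuous, with $\|DX(t)-I\|_A\le\delta$ for every $t$. Then $X(t)$ is a $C^1$ diffeomorphism; call its inverse $Y(t)$. The operators*

$$
Uf=f\circ X,\qquad U^{-1}f=f\circ Y
$$

*are bounded on $\widetilde C_T(A)$ and on $\widetilde C_T(B)$, with bounds independent of $X$ and $T$.*

Taking $f$ independent of time shows that $U(t)^{\pm1}$ are uniformly bounded and strongly continuous on $A$ and $B$. So they are also bounded on the spaces $C_T$ and $L^1_T$ with values in $A$ or $B$.

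*Proof.* Put $M=DX$ and $J=\det M$. Since $|M-I|\le\frac12$, the maps $X(t)$ are uniformly bi-Lipschitz diffeomorphisms, and $Y$ is continuous in $(t,x)$. By (5) and (7), multiplication by $M^{\pm1}$ or $J^{\pm1}$ is bounded on $\dot H^\sigma$ for $|\sigma|<n/2$. We claim that

$$
\|U^{\pm1}f\|_{\dot H^\sigma}\lesssim\|f\|_{\dot H^\sigma}\qquad\text{for }f\in L^2\cap\dot H^\sigma,\quad -\tfrac n2<\sigma<\tfrac n2+1. \tag{15}
$$

For $0\le\sigma<1$, change variables in $\int|f|^2$ or in $\iint|f(x)-f(x')|^2|x-x'|^{-n-2\sigma}$. The identities

$$
D(Uf)=(UDf)M,\qquad D(U^{-1}f)=U^{-1}(Df\,M^{-1})
$$

then carry (15) from $\sigma$ to $\sigma+1$ whenever $0\le\sigma<n/2$. Negative $\sigma$ follow by duality, since the $L^2$ adjoints of $U$ and $U^{-1}$ are $g\mapsto U^{-1}(g/J)$ and $g\mapsto J\,Ug$. This proves (15).

Let $\sigma=n/2$ or $\sigma=n/2-1$. As $n\ge2$, both exponents $\sigma\pm\frac12$ are allowed in (15). Therefore

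$$
2^{j\sigma}\sup_t\|\Delta_jU^{\pm1}\Delta_kf\|\lesssim2^{-|j-k|/2}\,2^{k\sigma}\sup_t\|\Delta_kf\| .
$$

Each $U^{\pm1}\Delta_kf$ is continuous in time with values in $L^2$, because $U(t)^{\pm1}$ is strongly continuous on $L^2$ by density of $C_c$. Summing over $j$ and $k$ shows that $\sum_kU^{\pm1}\Delta_kf$ converges in $\widetilde C_T(A)$, respectively $\widetilde C_T(B)$, with the required bound. Its sum is $U^{\pm1}f$, since $\sum_k\Delta_kf$ converges to $f$ in $L^\infty$, respectively $L^n$. ∎

**Lemma 4.** *Let $T<\infty$, $v\in C_T(B)$ and $Dv\in L^1_T(A)$. Suppose that $v(0)=u_0$ and $\|z_0\|_A,\|E_v\|_{C_T(A)}\le\delta$. Put*

$$
X(t,y)=y+\int_0^tv(\tau,y)\,d\tau,\qquad M=DX=I+E_v,\qquad u=v\circ Y .
$$

*Let $\rho,F$ be continuous, with $\rho>0$, $\det F>0$ and initial values $\rho_0,F_0$. Then (1) holds in distributions if and only if*

$$
\rho\circ X=\rho_0/J,\qquad F\circ X=MF_0,\qquad\text{and }v\text{ solves (11)}. \tag{16}
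$$

*Proof.* By interpolation $v\in L^2_T(A)$, so $u,v\in L^2_T(L^\infty)$. Write $\bar q=q\circ X$. For $q\in L^2_{\rm loc}$ and $b,h\in L^1_{\rm loc}$, we claim that

$$
q_t+\operatorname{div}(qu)=\operatorname{div}b+h
\quad\Longleftrightarrow\quad
(J\bar q)_t=\operatorname{div}(JM^{-1}\bar b)+J\bar h. \tag{17}
$$

By mollification, either equation may be tested against any compactly supported $\phi$ with $\phi,\nabla\phi$ continuous and $\phi_t\in L^2$. This class contains the compositions of smooth test functions with $X$ or $Y$. Indeed, these maps have continuous spatial derivatives and are absolutely continuous in time, with $X_t=v$ and $Y_t=-DY\,u$. The chain rule and the substitution $x=X(t,y)$ give

$$
\iint\big[q(\phi_t+u\cdot\nabla\phi)-b\cdot\nabla\phi+h\phi\big]\,dx\,dt
=\iint J\big[\bar q\,\partial_t\bar\phi-(M^{-1}\bar b)\cdot\nabla\bar\phi+\bar h\bar\phi\big]\,dy\,dt,
$$

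which proves (17).

Apply (17) to the three equations of (1), using $\overline{Du}=Dv\,M^{-1}=M_tM^{-1}$ and $J_t=J\,\overline{\operatorname{div}u}$.

- The mass equation becomes $(J\bar\rho)_t=0$.
- The equation for $F$, taken entrywise with $b=0$ and $h=Du\,F+F\operatorname{div}u$, becomes $\bar F_t=M_tM^{-1}\bar F$. Equivalently, $(M^{-1}\bar F)_t=0$.
- The momentum equation becomes $(J\bar\rho\,v)_t=\operatorname{div}(\bar{\mathbb T}JM^{-T})$.

The first two say that $\bar\rho=\rho_0/J$ and $\bar F=MF_0$. With these values, $\bar{\mathbb T}JM^{-T}=\mathcal V(Z_v)Dv+\Sigma(Z_v)$, so the third is (11). ∎

## 6. Proof of the Theorem

**Existence.** Take $v$ from Proposition 2 with $T=\infty$. Put $X=y+\int_0^tv$ and

$$
\rho=(\rho_0/J)\circ Y,\qquad F=(MF_0)\circ Y,\qquad u=v\circ Y .
$$

By Lemma 4, this solves (1). Apply (13) with $\Phi(Z)=(\rho_0/J,\,MF_0)$, and then Lemma 3. This bounds the first two terms of (3). The third is bounded in the same way, since $Du=(Dv\,M^{-1})\circ Y$ and $\|Dv\,M^{-1}\|_A\lesssim\|Dv\|_A$.

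**Uniqueness.** Let $(\rho_1,F_1,u_1)$ be a solution on $[0,T_1]$ with the same data. Let $[0,t_*]$ be the largest interval on which it agrees with $(\rho,F,u)$; possibly $t_*=0$. Suppose that $t_*<T_1$. We show that, slightly beyond $t_*$, its Lagrangian velocity lies in the ball of Proposition 2.

Since $u_1\in L^1_{T_1}(C^1_b)$, its flow $X_1$ is the uniform limit of the Picard iterates

$$
X^0=y,\qquad X^{k+1}=y+\int_0^tu_1\circ X^k .
$$

If $\|DX^k-I\|_A\le\delta$ on $[0,T]$, then Lemma 3 and (5) give, on $[0,T]$,

$$
\|DX^{k+1}-I\|_A\le\int_0^T\|(Du_1\circ X^k)DX^k\|_A\le C_2\int_0^T\|Du_1\|_A .
$$

By (3), after decreasing $\eta$ once and for all, the right side is at most $\delta/2$ for $T=t_*$. It is therefore at most $\delta$ for some $T>t_*$. By induction, $\|DX^k-I\|_A\le\delta$ on $[0,T]$ for all $k$.

This bound passes to $X_1$ by Fatou's lemma, because the blocks $\Delta_jD(X^k-y)$ converge pointwise. Note that $D(X_1-y)$ is the sum of its blocks, since $X_1-y$ is bounded.

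Put $v_1=u_1\circ X_1$, so that $X_1=y+\int_0^tv_1$. Lemma 3 gives $v_1\in C_T(B)$ and $Dv_1=(Du_1\circ X_1)DX_1\in L^1_T(A)$. By interpolation $Dv_1\in L^2_T(B)$, and hence $E_{v_1}\in C_T(H)$, as $T$ is finite.

By Lemma 4, $v_1$ solves (11). The right side of (11) lies in $L^1_T(B)$ by (5) and (7), and $1/\rho_0\in1+A$. So $\partial_tv_1\in L^1_T(B)$, and $v_1\in\mathcal E_T$.

The flows $X_1$ and $X$ agree on $[0,t_*]$, so $\|v_1\|_{t_*}=\|v\|_{t_*}\le R/2$. The function $t\mapsto\|v_1\|_t$ is continuous. Hence $\|v_1\|_T\le R$ if $T>t_*$ is close enough to $t_*$.

Proposition 2 now gives $v_1=v$ on $[0,T]$. By (16), the two solutions agree on $[0,T]$, which contradicts the choice of $t_*$. ∎

## References

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[D1] R. Danchin, Global existence in critical spaces for compressible Navier–Stokes equations, *Invent. Math.* 141 (2000), 579–614.

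[D2] R. Danchin, A Lagrangian approach for the compressible Navier–Stokes equations, arXiv:1201.6203.

[DM] R. Danchin, P. B. Mucha, A Lagrangian approach for the incompressible Navier–Stokes equations with variable density, arXiv:1107.2763.

[DT] R. Danchin, P. Tolksdorf, Critical regularity issues for the compressible Navier–Stokes system in bounded domains, arXiv:2201.03823.

[G] M. Guo, A compensated Piola principle for critical nondiffusive parabolic systems, arXiv:2607.05905.

[HW] X. Hu, D. Wang, Global existence for the multi-dimensional compressible viscoelastic flows, *J. Differential Equations* 250 (2011), 1200–1231.

[JJ] F. Jiang, S. Jiang, Strong solutions of the equations for viscoelastic fluids in some classes of large data, arXiv:2009.06225.

[PXZ] X. Pan, J. Xu, Y. Zhu, Global existence in critical spaces for non Newtonian compressible viscoelastic flows, arXiv:1907.01554.

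[QZ] J. Qian, Z. Zhang, Global well-posedness for compressible viscoelastic fluids near equilibrium, *Arch. Ration. Mech. Anal.* 198 (2010), 835–868.

[Z] Y. Zhu, Global classical solutions of 3D compressible viscoelastic system near equilibrium, arXiv:1809.04490.

[ZC] X. Zhai, Z.-M. Chen, Global well-posedness to the $n$-dimensional compressible Oldroyd-B model without damping mechanism, arXiv:1907.09829.
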